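\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{result}{\textbf{Theorem}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\BUC}{\mathrm{BUC}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bphi}{\boldsymbol{\varphi}}

\begin{document}

\title[A short proof of the homogenization rate]{A short proof of the homogenization rate for weakly coupled convex Hamilton--Jacobi systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

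\begin{abstract}
We give a short proof of the $O(\sqrt{\ep})$ estimate of Mitake and Ni for periodic homogenization of nonlinear weakly coupled convex Hamilton--Jacobi systems. The proof uses correctors and Brouwer's fixed point theorem. It needs neither the curve cutting lemma nor any earlier convergence theorem.
\end{abstract}

\maketitle

\section{Introduction}

The periodic homogenization of Hamilton--Jacobi equations goes back to \cite{LPV}, and a rate $O(\ep^{1/3})$ was found in \cite{CDI}. For convex Hamiltonians with no slow variable, the bound $u^\ep-\bar u\geqslant -C\ep$ is due to \cite{MTY}. The opposite bound is harder. It was proved up to a logarithm in \cite{C}, and in full in \cite{TY} by means of Burago's curve cutting lemma \cite{Bu}. Han and Jang \cite{HJ} deduced the rate $O(\sqrt\ep)$ in the presence of a slow variable, and Mitake and Ni \cite{MN} extended it to systems. Further extensions can be found in \cite{DEHZ,MNT,P}.

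Our purpose is to give a simpler proof of the results of \cite{MN}. The system under study is
\begin{equation}\label{E}\tag{E$_\ep$}
\left\{
\begin{aligned}
&\partial_t u_i^\ep+H_i\Big(x,\frac{x}{\ep},Du_i^\ep,\bu^\ep\Big)=0 &&\text{in } \R^n\times(0,T),\\
&u_i^\ep(\cdot,0)=\varphi_i &&\text{on } \R^n,
\end{aligned}
\right.
\end{equation}
where $i\in\{1,\dots,m\}$ and $\bu^\ep=(u_1^\ep,\dots,u_m^\ep)$. We write $\bH=(H_1,\dots,H_m)$ and $\bphi=(\varphi_1,\dots,\varphi_m)$. The space $\R^m$ carries the maximum norm, $B_R$ is the closed Euclidean ball of radius $R$ about $0$ in $\R^n$, and $\|\cdot\|$ is the supremum norm over $\R^n$. We abbreviate ``bounded and uniformly continuous'' to $\BUC$. The standing assumptions, for every $i$, are the following.
\begin{itemize}
\item[(H1)] $H_i\in\BUC(\R^n\times\T^n\times B_R\times[-R,R]^m)$ for all $R>0$, and $\varphi_i$ is bounded and Lipschitz.
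\item[(H2)] $H_i(x,y,p,\mathbf 0)\to+\infty$ as $|p|\to\infty$, uniformly in $(x,y)$.
\item[(H3)] $H_i(x,y,p,\bc)$ is convex in $p$.
\item[(H4)] $|H_i(x,y,p,\bc)-H_i(x',y,p,\bc)|\leqslant \mathrm{Lip}(H)|x-x'|$ for a constant $\mathrm{Lip}(H)>0$.
\item[(H5)] $|H_i(x,y,p,\bc)-H_i(x,y,p,\bc')|\leqslant\Theta|\bc-\bc'|$ for a constant $\Theta>0$.
\end{itemize}
These are the assumptions of \cite{MN}, except that (H1) is required only for bounded sets of $\bc$. The coupling need not be monotone. A solution of a system always means a viscosity solution of class $\BUC$.

\begin{definition}
As in \cite{LPV,CLL}, the effective Hamiltonian $\bar H_i(x,p,\bc)$ is the only constant for which the cell problem
\begin{equation}\label{cell}
H_i(x,y,p+D\chi(y),\bc)=\bar H_i(x,p,\bc)\quad\text{for } y\in\T^n
\end{equation}
has a continuous viscosity solution $\chi$. Such a $\chi$ is called a corrector.
\end{definition}

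The effective system is
\begin{equation}\label{E0}\tag{$\bar{\mathrm E}$}
\left\{
\begin{aligned}
&\partial_t\bar u_i+\bar H_i(x,D\bar u_i,\bar\bu)=0 &&\text{in } \R^n\times(0,T),\\
&\bar u_i(\cdot,0)=\varphi_i &&\text{on } \R^n.
\end{aligned}
\right.
\end{equation}
We first prove \cite[Theorem 1]{MN}, in the following form.

\begin{result}\label{thm1}
For every $\ep>0$, the systems \eqref{E} and \eqref{E0} have unique solutions $\bu^\ep$ and $\bar\bu$. For some $C>0$ determined by $n$, $\bH$, $\|\bphi\|_{W^{1,\infty}}$ and $T$, and for all $t\in(0,T]$,
\[
\|\bu^\ep(\cdot,t)-\bar\bu(\cdot,t)\|\leqslant
\begin{cases}
C\sqrt\ep &\text{if } t\geqslant\sqrt\ep,\\
C\min\{t,\ep\} &\text{if } t<\sqrt\ep.
\end{cases}
\]
\end{result}

The existing proof has three layers. In \cite{TY}, a minimizing curve is cut with the help of the Borsuk--Ulam theorem, and the pieces are reparametrized and reconnected. This makes the minimal action almost superadditive. Together with subadditivity and the identification of the large-scale limit, it gives an $O(\ep)$ estimate for the action. In \cite{HJ}, this estimate is made uniform in the slow variable and applied piece by piece along minimizers. Finally, \cite{MN} carries the resulting bound through an infinite sequence of decoupled problems.

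We replace all three layers by one estimate, Lemma \ref{step}. It says that over a time $h$, the function $\bu^\ep$ follows the Hopf--Lax formula of the frozen effective Hamiltonian up to an error $C(\ep+h^2)$. The same lemma applies to $\bar\bu$, and subtraction gives the theorem.

The idea for the difficult half of Lemma \ref{step} is as follows. Each momentum $p$ has a corrector, and hence a curve all of whose initial arcs have the right action up to $O(\ep)$. We do not know where this curve ends, and it need not depend continuously on $p$. We therefore select curves only for momenta in a fine grid. For a general $p$, we follow in turn the curves of the neighboring grid points, at most $2^n$ of them, and let a partition of unity share the time among them. The endpoint is now continuous in $p$, and Brouwer's theorem selects the momentum we need. To our knowledge this construction is new.

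The other ingredients are borrowed. The lower bound by correctors, and the idea of using their backward characteristics for the upper bound, come from weak KAM theory as applied in \cite{MTY}. Lattice translations of boundedly many arcs appear in \cite{Bu,TY}. Freezing the slow variables for times of length $\sqrt\ep$ is due to \cite{HJ}. Summing one-step errors is the usual way to analyze semi-Lagrangian schemes; see \cite{FF}. As in \cite{MN}, solutions are constructed by freezing the coupling.

Lemma \ref{step} also covers the stationary systems
\begin{equation}\label{S}\tag{E$_\ep^\lambda$}
\lambda u_i^\ep+H_i\Big(x,\frac x\ep,Du_i^\ep,\bu^\ep\Big)=0\quad\text{in }\R^n
\end{equation}
and
\begin{equation}\label{S0}\tag{$\bar{\mathrm E}_\lambda$}
\lambda\bar u_i+\bar H_i(x,D\bar u_i,\bar\bu)=0\quad\text{in }\R^n.
\end{equation}

\begin{result}\label{thm2}
If $\lambda>\Theta$, then \eqref{S} and \eqref{S0} have unique solutions $\bu^\ep$ and $\bar\bu$. For some $C>0$ determined by $n$, $\bH$ and $\lambda$,
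\[
\|\bu^\ep-\bar\bu\|\leqslant C\sqrt\ep\quad\text{whenever } 0<\ep<\lambda^{-2}.
\]
\end{result}

\begin{remark}
This is \cite[Theorem 2]{MN} without its additional hypothesis (H6), which requires $H_i$ to be unchanged when one constant is added to all components of $\bc$.
\end{remark}

Section \ref{sec:pre} lists the classical facts we use and settles well-posedness. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec:thm1} and \ref{sec:thm2}.

\section{Preliminaries}\label{sec:pre}

Put $Q=\R^n\times[0,T]$ and $u(t)=u(\cdot,t)$. We use three classical facts about single equations.

\medskip
\noindent\textbf{(F1) Comparison and existence} (see \cite{B,CL}).
Let $G\in\BUC(Q\times B_R)$ for all $R$. Let $u,w\in\BUC(Q)$ be a subsolution and a supersolution of $\partial_tu+G(x,t,Du)=0$ with $u(0)\leqslant w(0)$. If one of them is Lipschitz, or if $G\in\BUC(Q\times\R^n)$, then $u\leqslant w$. In the second case, there is a solution in $\BUC(Q)$ for every $\BUC$ initial datum. The corresponding statements hold for $\lambda u+G(x,Du)=0$ in $\R^n$ with $\lambda>0$.

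\medskip
\noindent\textbf{(F2) The control formula} (see \cite[Chapter III]{BCD}).
Let $\ell\in\BUC(Q\times B_M)$, and let $w\in\BUC(Q)$ solve
\[
\partial_tw+\max_{|v|\leqslant M}\{v\cdot Dw-\ell(x,t,v)\}=0.
\]
Then, for $0\leqslant s\leqslant t\leqslant T$,
\[
w(x,t)=\inf_\gamma\Big\{w(\gamma(s),t-s)+\int_0^s\ell(\gamma(r),t-r,-\dot\gamma(r))\,dr\Big\},
\]
where $\gamma$ ranges over the $M$-Lipschitz curves with $\gamma(0)=x$.

\medskip
\noindent\textbf{(F3) The cell problem} (see \cite{LPV,Ev,T}).
For continuous coercive Hamiltonians $H,H'$ on $\T^n\times\R^n$, correctors exist and are Lipschitz, and
\[
\min_yH(y,p)\leqslant\bar H(p)\leqslant\max_yH(y,p),\qquad \sup|\bar H-\bar H'|\leqslant\sup|H-H'|.
\]
If $H$ is convex in $p$, so is $\bar H$.

\medskip
By (F3), $\bar\bH$ satisfies (H1)--(H5) when regarded as a Hamiltonian independent of $y$. (Uniform continuity in $p$ on balls follows from convexity and the uniform bounds on balls.) It is also its own effective Hamiltonian. Thus \eqref{E0} and \eqref{S0} are special cases of \eqref{E} and \eqref{S}, for any $\ep$, and every lemma below applies to them.

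\begin{lemma}\label{wp}
The system \eqref{E} has a unique solution $\bu$, and
\begin{equation}\label{K}
|u_i|,\ |\partial_tu_i|,\ |Du_i|\leqslant K\quad\text{for all } i,
\end{equation}
where $K$ depends only on $\bH$, $\|\bphi\|_{W^{1,\infty}}$ and $T$. If $\lambda>\Theta$, the same holds for \eqref{S}, with $K$ depending only on $\bH$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $\pi$ be the nearest point projection onto $B_\rho$, with $\rho$ to be chosen, and set $\tilde H_i(x,p,\bc)=H_i(x,x/\ep,\pi p,\bc)$. For $\bw\in\BUC(Q;\R^m)$, let the $i$th component of $F\bw$ be the solution, given by (F1), of
\[
\partial_tu_i+\tilde H_i(x,Du_i,\bw(x,t))=0,\qquad u_i(0)=\varphi_i.
\]
By (H5) and comparison,
\[
\|F\bw(t)-F\bw'(t)\|\leqslant\Theta\int_0^t\|\bw(s)-\bw'(s)\|\,ds.
\]
So $F$ is a contraction for the norm $\sup_te^{-2\Theta t}\|\bw(t)\|$, and its fixed point $\bu$ solves the truncated system. The same comparison and Gronwall's inequality give
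\begin{equation}\label{gron}
\|\bu(t)-\bu'(t)\|\leqslant e^{\Theta t}\|\bu(0)-\bu'(0)\|
\end{equation}
for any solution $\bu'$ of the truncated equations.

Let $C_0$ bound all $|H_i(x,y,p,\bc)|$ for $|p|,|\bc|\leqslant\|\bphi\|_{W^{1,\infty}}$. Comparing $u_i$ with
\[
\varphi_i\pm\Big(C_0t+\Theta\int_0^t\|\bu(s)-\bphi\|\,ds\Big)
\]
and using Gronwall's inequality, we get $\|\bu(t)-\bphi\|\leqslant C_0e^{\Theta T}t$. Taking time translates of $\bu$ for $\bu'$ in \eqref{gron}, we conclude that $|u_i|,|\partial_tu_i|\leqslant C_1$, with $C_1$ independent of $\rho$ and $\ep$. Hence
\begin{equation}\label{coer}
H_i(x,x/\ep,\pi Du_i,\mathbf 0)\leqslant(1+\Theta)C_1
\end{equation}
in the viscosity sense. By (H2), we can choose $\rho$ so that $H_i(x,y,p,\mathbf 0)>(1+\Theta)C_1$ whenever $|p|=\rho$. Then \eqref{coer} forces $|Du_i|\leqslant\rho$ in the viscosity sense, so $u_i$ is $\rho$-Lipschitz in $x$. The truncation is therefore inactive, and $\bu$ solves \eqref{E}. Since $\bu$ is Lipschitz, (F1) yields \eqref{gron} for the untruncated equations too. This proves uniqueness.

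For \eqref{S}, define $F\bw$ by $\lambda u_i+\tilde H_i(x,Du_i,\bw(x))=0$. Comparison gives $\lambda\|F\bw-F\bw'\|\leqslant\Theta\|\bw-\bw'\|$, so $F$ has a fixed point $\bu$. Comparison with constants gives
\[
\lambda\|\bu\|\leqslant\sup_{x,y}|\bH(x,y,0,\mathbf 0)|+\Theta\|\bu\|.
\]
Thus \eqref{coer} holds with a constant $C_1$ depending only on $\bH$ and $\lambda$, and we remove the truncation as before. Any other solution $\bu'$ satisfies $\lambda\|\bu-\bu'\|\leqslant\Theta\|\bu-\bu'\|$ by (F1), and so equals $\bu$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}

Fix $K>0$. In this section $C$ denotes constants depending only on $n$, $\bH$, $K$ and $T$.

We begin by writing $H_i$ in the form required by (F2). By (F3), the right side of \eqref{cell} is bounded uniformly for $|p|\leqslant K+1$ and $|\bc|\leqslant K$. By (H2) and (H5), there is then $R\geqslant K$ such that all the corresponding correctors satisfy $|p+D\chi|\leqslant R$. By (H1) and (H3), there is $M>0$ bounding all subgradients of $H_i(x,y,\cdot,\bc)$ at points of $B_R$, for $|\bc|\leqslant K$. Set
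\[
L_i(x,y,v,\bc)=\max_{|p|\leqslant R}\{p\cdot v-H_i(x,y,p,\bc)\}.
\]
Then
\begin{equation}\label{dual}
H_i(x,y,p,\bc)=\max_{|v|\leqslant M}\{p\cdot v-L_i(x,y,v,\bc)\}\quad\text{for } |p|\leqslant R,\ |\bc|\leqslant K,
\end{equation}
the maximum being attained at any subgradient. The function $L_i$ is $\BUC$ for bounded $v$ and $\bc$, and it inherits the Lipschitz bounds (H4) and (H5).

From now on, a \emph{curve} is an $M$-Lipschitz map from an interval to $\R^n$. Once $i$, $x$ and $\bc$ have been fixed, we write
\begin{equation}\label{frozen}
\bar H(p)=\bar H_i(x,p,\bc),\qquad
\cA(\gamma;a,b)=\int_a^bL_i\Big(x,\frac{\gamma(r)}\ep,-\dot\gamma(r),\bc\Big)\,dr.
\end{equation}
The action $\cA$ is unchanged when $\gamma$ is translated by a vector in $\ep\Z^n$.

\begin{lemma}\label{corr}
Fix $i$, $x\in\R^n$, $|\bc|\leqslant K$ and $h>0$, and let $q\in B_{K+1}$.
\begin{itemize}
\item[\rm(a)] Every curve $\gamma$ on $[0,h]$ satisfies
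\[
\cA(\gamma;0,h)\geqslant q\cdot(\gamma(0)-\gamma(h))-h\bar H(q)-C\ep.
\]
\item[\rm(b)] There is a curve $\xi_q$ on $[0,h]$ such that $\xi_q(0)=0$ and
\[
\cA(\xi_q;0,s)\leqslant-q\cdot\xi_q(s)-s\bar H(q)+C\ep\quad\text{for all } s\in[0,h].
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi$ be a corrector for $(x,q,\bc)$. Its oscillation is at most $\kappa=\sqrt n(R+K+1)$. By \eqref{cell} and \eqref{dual}, the function $z\mapsto\ep\chi(z/\ep)$ is a time-independent solution of the equation in (F2) with running cost
\[
\ell(z,v)=L_i(x,z/\ep,v,\bc)-q\cdot v+\bar H(q).
\]
The integral of $\ell(\gamma,-\dot\gamma)$ over $[a,b]$ is
\[
J(\gamma;a,b)=\cA(\gamma;a,b)-q\cdot(\gamma(a)-\gamma(b))+(b-a)\bar H(q).
\]
By (F2), the infimum of $J(\gamma;a,b)$ over curves with any prescribed $\gamma(a)$ lies in $[-\kappa\ep,\kappa\ep]$. This gives (a). It also gives a curve $\xi_q$ starting at $0$ with $J(\xi_q;0,h)\leqslant2\kappa\ep$. For this curve,
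\[
J(\xi_q;0,s)=J(\xi_q;0,h)-J(\xi_q;s,h)\leqslant3\kappa\ep,
\]
which is (b).
\end{proof}

For $h>0$ and bounded $\bg:\R^n\to\R^m$, define the Hopf--Lax step $S_h\bg$ by
\[
(S_h\bg)_i(x)=\inf_{z\in\R^n}\max_{|p|\leqslant K}\big\{g_i(z)+p\cdot(x-z)-h\bar H_i(x,p,\bg(x))\big\}.
\]
Taking $p=0$ or $z=x$ shows that $S_h\bg$ is bounded. Since $\bar\bH$ satisfies (H5),
\begin{equation}\label{stab}
\|S_h\bg-S_h\bg'\|\leqslant(1+\Theta h)\|\bg-\bg'\|.
\end{equation}

\begin{lemma}\label{step}
Let $\bu$ solve the differential equations in \eqref{E} and satisfy \eqref{K}. Then
\[
\|\bu(t)-S_h\bu(t-h)\|\leqslant C(\ep+h^2)\quad\text{for } 0<h\leqslant t\leqslant T.
\]
\end{lemma}

\begin{proof}
Fix $i$ and $x$, and use the notation \eqref{frozen} with $\bc=\bu(x,t-h)$. Put $\bg=\bu(t-h)$ and $\eta=\ep+h^2$.

\smallskip
\emph{Step 1: freezing and the lower bound.}
By \eqref{dual}, (F2) applies to $u_i$ with running cost $(z,\tau,v)\mapsto L_i(z,z/\ep,v,\bu(z,\tau))$. Suppose that
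\[
|x'-x|\leqslant Mh+\sqrt n\,\ep,\qquad t-h\leqslant\tau-s\leqslant\tau\leqslant t.
\]
A curve on $[0,s]$ starting at $x'$ stays within $C(h+\ep)$ of $x$. By (H4), (H5) and \eqref{K}, replacing the first and last arguments of $L_i$ by $x$ and $\bc$ changes its cost by at most $Ch(h+\ep)\leqslant C\eta$. Therefore
\begin{equation}\label{dpp}
\Big|u_i(x',\tau)-\inf_{\gamma(0)=x'}\big\{u_i(\gamma(s),\tau-s)+\cA(\gamma;0,s)\big\}\Big|\leqslant C\eta.
\end{equation}
Take $(x',\tau,s)=(x,t,h)$. Applying Lemma \ref{corr}(a) to each $\gamma$ and maximizing over $q\in B_K$, we obtain
\[
u_i(x,t)\geqslant(S_h\bg)_i(x)-C\eta.
\]

\smallskip
\emph{Step 2: a continuous choice of endpoints.}
We construct a continuous map $X:B_K\to\R^n$ such that
\begin{equation}\label{claim}
u_i(x,t)\leqslant g_i(X(p))+p\cdot(x-X(p))-h\bar H(p)+C\eta\quad\text{for all } p\in B_K.
\end{equation}
Since $\bar H$ is continuous, there is $\delta\in(0,1/\sqrt n)$ such that
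\begin{equation}\label{mesh}
M|p-q|+|\bar H(p)-\bar H(q)|\leqslant h\quad\text{if } p,q\in B_{K+1},\ |p-q|\leqslant\sqrt n\,\delta.
\end{equation}
For each $q$ in the finite set $P=\delta\Z^n\cap B_{K+1}$, fix a curve $\xi_q$ as in Lemma \ref{corr}(b). For $p\in B_K$, define
\[
s_q(p)=h\prod_{j=1}^n\max\Big\{0,\,1-\frac{|p_j-q_j|}\delta\Big\},\qquad
X(p)=x+\sum_{q\in P}\xi_q(s_q(p)).
\]
The map $X$ is continuous. For each $p\in B_K$, the times $s_q(p)$, $q\in P$, add up to $h$. At most $2^n$ of them are nonzero, and for these $|p-q|\leqslant\sqrt n\,\delta$.

Let $q\in P$, $|x'-x|\leqslant Mh$ and $t-h\leqslant\tau-s\leqslant\tau\leqslant t$. Choose $k\in\ep\Z^n$ with $|k-x'|\leqslant\sqrt n\,\ep$, and use \eqref{dpp} at the point $k$ with the curve $k+\xi_q$, which has the same action as $\xi_q$. Replacing $k$ by $x'$ in the two values of $u_i$ costs at most $2K\sqrt n\,\ep$. By Lemma \ref{corr}(b), we get
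\begin{equation}\label{arc}
u_i(x',\tau)\leqslant u_i(x'+\xi_q(s),\tau-s)-q\cdot\xi_q(s)-s\bar H(q)+C\eta.
\end{equation}
Start from $(x,t)$ and apply \eqref{arc} successively with $s=s_q(p)$, once for each $q$ with $s_q(p)>0$. All intermediate points lie within $Mh$ of $x$. Since $\xi_q(0)=0$ for the unused $q$, we end at $(X(p),t-h)$. Thus
\[
u_i(x,t)\leqslant g_i(X(p))-\sum_{q\in P}\big[q\cdot\xi_q(s_q(p))+s_q(p)\bar H(q)\big]+2^nC\eta.
\]
By \eqref{mesh} and $|\xi_q(s)|\leqslant Ms$, the sum differs from $p\cdot(X(p)-x)+h\bar H(p)$ by at most $h\sum_qs_q(p)=h^2$. This proves \eqref{claim}, with a constant independent of $\delta$.

\smallskip
\emph{Step 3: the upper bound.}
Let $z\in\R^n$. By Brouwer's theorem, the continuous map
\[
B_K\to B_K,\qquad p\mapsto K\,\frac{X(p)-z}{|X(p)-z|+\ep},
\]
has a fixed point $p$. With $d=|X(p)-z|$, the Lipschitz bound on $g_i$ gives
\[
g_i(X(p))-g_i(z)-p\cdot(X(p)-z)\leqslant Kd-\frac{Kd^2}{d+\ep}\leqslant K\ep.
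\]
Inserting this into \eqref{claim}, we find
\[
u_i(x,t)\leqslant g_i(z)+p\cdot(x-z)-h\bar H(p)+C\eta.
\]
Bound the right side by its maximum over $p\in B_K$, and then take the infimum over $z$. The result is $u_i(x,t)\leqslant(S_h\bg)_i(x)+C\eta$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm1}}]
Lemma \ref{wp} gives unique solutions $\bu^\ep$ and $\bar\bu$, which satisfy \eqref{K} with a common $K$ independent of $\ep$. Since $\bH$ and $\bar\bH$ have the same effective Hamiltonian, Lemma \ref{step} applies to both solutions with the same operator $S_h$.

Let $E(t)=\|\bu^\ep(t)-\bar\bu(t)\|$. Given $t\in(0,T]$, put $N=\lceil t/\sqrt\ep\,\rceil$ and $h=t/N$, so that $h^2\leqslant\ep$. By Lemma \ref{step} and \eqref{stab},
\[
E(jh)\leqslant(1+\Theta h)E((j-1)h)+C\ep\quad\text{for } j=1,\dots,N.
\]
As $E(0)=0$, it follows that
\[
E(t)\leqslant Ce^{\Theta T}N\ep\leqslant Ce^{\Theta T}(\ep+t\sqrt\ep).
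\]
If $t\geqslant\sqrt\ep$, then $\ep+t\sqrt\ep\leqslant2T\sqrt\ep$. If $t<\sqrt\ep$, then $\ep+t\sqrt\ep\leqslant2\ep$, and in addition $E(t)\leqslant2Kt$ by \eqref{K}. Both estimates follow.
\end{proof}

\begin{remark}
If $\bH$ depends only on $(y,p)$, there is no freezing error in Step 1, and we may replace the right side of \eqref{mesh} by $\ep/h$. Lemma \ref{step} then holds with error $C\ep$. A single step $h=t$ recovers the rate $O(\ep)$ of \cite{TY} on $[0,T]$.
\end{remark}

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}

For the stationary problem, one time step is enough.

\begin{proof}[Proof of Theorem {\rm\ref{thm2}}]
Lemma \ref{wp} gives unique solutions $\bu^\ep$ and $\bar\bu$, which satisfy \eqref{K} with a common $K$ depending only on $\bH$ and $\lambda$. They are time-independent solutions of the evolution equations with Hamiltonians
\[
H_i(x,y,p,\bc)+\lambda c_i\qquad\text{and}\qquad\bar H_i(x,p,\bc)+\lambda c_i.
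\]
Both Hamiltonians satisfy (H1)--(H5), with $\Theta+\lambda$ in place of $\Theta$, and both have effective Hamiltonian $\bar H_i+\lambda c_i$. The associated Hopf--Lax step is $\bg\mapsto S_h\bg-\lambda h\bg$, where $S_h$ is still defined by $\bar\bH$. Lemma \ref{step}, with $t=T=1/\lambda$ and $h=\sqrt\ep<T$, gives
\[
\|(1+\lambda h)\bu-S_h\bu\|\leqslant C\ep\quad\text{for } \bu=\bu^\ep \text{ and for } \bu=\bar\bu,
\]
where $C$ depends only on $n$, $\bH$ and $\lambda$. Subtracting and using \eqref{stab}, we get
\[
(1+\lambda h)\|\bu^\ep-\bar\bu\|\leqslant(1+\Theta h)\|\bu^\ep-\bar\bu\|+2C\ep.
\]
Hence $\|\bu^\ep-\bar\bu\|\leqslant2C\sqrt\ep/(\lambda-\Theta)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} M. Bardi, I. Capuzzo-Dolcetta, \emph{Optimal Control and Viscosity Solutions of Hamilton--Jacobi--Bellman Equations}, Birkh\"auser, Boston, 1997.

\bibitem{B} G. Barles, \emph{An introduction to the theory of viscosity solutions for first-order Hamilton--Jacobi equations and applications}, Lecture Notes in Math. 2074, Springer, 2013, 49--109.

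\bibitem{Bu} D. Burago, \emph{Periodic metrics}, Adv. Soviet Math. 9 (1992), 205--210.

\bibitem{CLL} F. Camilli, O. Ley, P. Loreti, \emph{Homogenization of monotone systems of Hamilton--Jacobi equations}, ESAIM Control Optim. Calc. Var. 16 (2010), 58--76.

\bibitem{CDI} I. Capuzzo-Dolcetta, H. Ishii, \emph{On the rate of convergence in homogenization of Hamilton--Jacobi equations}, Indiana Univ. Math. J. 50 (2001), 1113--1129.

\bibitem{C} W. Cooperman, \emph{A near-optimal rate of periodic homogenization for convex Hamilton--Jacobi equations}, Arch. Ration. Mech. Anal. 245 (2022), 809--817.

\bibitem{CL} M. G. Crandall, P.-L. Lions, \emph{On existence and uniqueness of solutions of Hamilton--Jacobi equations}, Nonlinear Anal. 10 (1986), 353--370.

\bibitem{DEHZ} Z. Ding, I. Ekren, Y. Han, A. Zitridis, \emph{Quantitative homogenization of convex Hamilton--Jacobi equations in the Wasserstein space}, arXiv:2606.22103.

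\bibitem{Ev} L. C. Evans, \emph{Periodic homogenisation of certain fully nonlinear partial differential equations}, Proc. Roy. Soc. Edinburgh Sect. A 120 (1992), 245--265.

\bibitem{FF} M. Falcone, R. Ferretti, \emph{Semi-Lagrangian Approximation Schemes for Linear and Hamilton--Jacobi Equations}, SIAM, Philadelphia, 2014.

\bibitem{HJ} Y. Han, J. Jang, \emph{Rate of convergence in periodic homogenization for convex Hamilton--Jacobi equations with multiscales}, Nonlinearity 36 (2023), 5279--5297.

\bibitem{LPV} P.-L. Lions, G. Papanicolaou, S. R. S. Varadhan, \emph{Homogenization of Hamilton--Jacobi equations}, unpublished manuscript, 1987.

\bibitem{MN} H. Mitake, P. Ni, \emph{Rate of convergence for homogenization of nonlinear weakly coupled Hamilton--Jacobi systems}, J. Differential Equations 440 (2025), 113442; arXiv:2412.06428.

\bibitem{MNT} H. Mitake, P. Ni, H. V. Tran, \emph{Quantitative homogenization of convex Hamilton--Jacobi equations with $u/\ep$-periodic Hamiltonians}, arXiv:2507.00663.

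\bibitem{MTY} H. Mitake, H. V. Tran, Y. Yu, \emph{Rate of convergence in periodic homogenization of Hamilton--Jacobi equations: the convex setting}, Arch. Ration. Mech. Anal. 233 (2019), 901--934.

\bibitem{P} S. Park, \emph{Optimal convergence rate for periodic homogenization of rearrangement-invariant convex Hamilton--Jacobi equations in infinite dimensions}, arXiv:2608.11449.

\bibitem{T} H. V. Tran, \emph{Hamilton--Jacobi Equations: Theory and Applications}, Grad. Stud. Math. 213, Amer. Math. Soc., 2021.

\bibitem{TY} H. V. Tran, Y. Yu, \emph{Optimal convergence rate for periodic homogenization of convex Hamilton--Jacobi equations}, Indiana Univ. Math. J. 74 (2025), 555--573.

\end{thebibliography}

\end{document}
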